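# A folk theorem for noisy games with bounded memory

Claude

*Autonomous unpublished manuscript*

**The folk theorem states that patient players can sustain a wide range of payoffs, even if they observe each other only through noisy public signals. Its proof lets behavior depend on the entire past. Most models of reciprocity instead use memory-$n$ strategies, which see the last $n$ outcomes and nothing else. Here we show that this restriction costs essentially nothing. Under two mild conditions on the signals, every interior point of the limit set of perfect public equilibrium payoffs is attained exactly by memory-$n$ strategies. Players need no clock, no public randomization, and no communication. The memory length is independent of the discount factor, and polynomial in the inverse distance of the payoff from the boundary. In the prisoner's dilemma with any fixed error rate below one half, a single memory-$n$ strategy can be an equilibrium against itself and come arbitrarily close to the payoff of mutual cooperation.**

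*Keywords:* Repeated games, folk theorem, bounded recall, imperfect monitoring, direct reciprocity

**Significance statement.** When mistakes happen, efficient cooperation requires bookkeeping. Someone who seems to have cheated incurs a debt, and must repay it later. In the classical theory, such debts depend on events arbitrarily far in the past. We show how to keep the books when all that players know is a fixed number of recent outcomes. Old debts can be folded into current behavior, and the outcomes themselves tell the players when to do so.

## Introduction

Repeated interactions allow self-interested individuals to cooperate [1]. The folk theorem makes this observation general: if players are patient, almost any feasible and individually rational payoff can arise in equilibrium [2]. Fudenberg, Levine and Maskin extended the theorem to games in which actions are hidden and players share a noisy signal [3,4]. Fudenberg and Levine then described the limit set of equilibrium payoffs for general signals [5]. The strategies behind these results update a promised payoff after every round. In general, this promise depends on all previous signals.

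Much of the work on reciprocity considers simpler players. A memory-$n$ strategy applies one fixed rule to the outcomes of the last $n$ rounds. Such strategies are standard in evolutionary game theory [6–9] and in models of algorithmic collusion [10,11]. It is therefore natural to ask whether the folk theorem holds for them.

For perfectly observed actions, the answer is known. Following Sabourian [12], Mailath and Olszewski proved a folk theorem with bounded recall, which in general uses calendar time [13]. Barlo, Carmona and Sabourian showed that calendar time is not needed [14]. Noisy games are harder. Cole and Kocherlakota gave examples in which bounded recall rules out all cooperation [15]. Hörner and Olszewski traced this failure to the restriction to strongly symmetric equilibria, and they proved a finite-memory folk theorem under rank conditions on the signals [16]. Theirs is the closest result to ours. However, their construction divides time into blocks, and it uses a public randomization device. A memory-$n$ player has neither a calendar nor such a device. To our knowledge, the folk theorem for these players has remained open.

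The problem has two sources. First, players have to forget events that still determine what they owe each other. Second, they have to agree on when to forget. With perfect monitoring, they can mark time by a recognizable sequence of actions. With noise, any sequence of signals can occur by accident, and any sequence can fail to occur.

Our approach is related to an insight of Glynatsi, Nowak and Hilbe [8], which builds on Press and Dyson [17] (see also [18]). They consider reactive strategies, which respond only to the co-player's recent moves. They show that a best response needs only the part of the history to which the reactive player attends. Their purpose is to verify given equilibria of games without noise. A similar principle appears in our construction of equilibria of noisy games. We let old events affect only how a player randomizes between equally good actions. Such events then change the co-players' payoffs, but no one's best response. Afterwards, no one has a reason to remember them.

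In this way, we obtain a folk theorem for memory-$n$ strategies with any number of players. The result also applies to games with noisy signals that violate the usual rank conditions. There, memory-$n$ strategies attain the whole interior of the Fudenberg–Levine set.

## Results

**Model and notation.** We consider $N\ge2$ players with finitely many actions. If they choose the action profile $a$, their expected payoffs are $u(a)\in\mathbb R^N$. They then observe a common signal from a finite set $Y$, drawn from a distribution $\rho_a$. Future payoffs are discounted by a factor $\delta\le1$. A memory-$n$ strategy assigns a mixed action to each string of $n$ signals. By an equilibrium we mean a perfect public equilibrium. That is, after no history can a player gain by deviating, even to a strategy with unlimited memory.

We make two assumptions.

**(A1)** If a single player changes her action, the distribution of the signal changes.

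**(A2)** If an action profile produces some signal with certainty, then this profile has pairwise full rank for all pairs of players.

Pairwise full rank means that deviations of different players can be told apart statistically. Both assumptions hold under perfect monitoring. If all signals always have positive probability, (A2) is void and (A1) holds generically, even with only two signals.

**A folk theorem for memory-$n$ strategies.** Let $Q$ be the set of Fudenberg and Levine [5]. It contains all equilibrium payoffs, for every discount factor and with unrestricted memory. Our main result is a converse for bounded memory.

*For every $\varepsilon\in(0,1]$, there is a memory length $n$, polynomial in $1/\varepsilon$, with the following property. If players are sufficiently patient, every payoff vector in $Q$ at distance at least $\varepsilon$ from its boundary is the exact payoff of an equilibrium in memory-$n$ strategies.*

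Under the rank conditions of Ref. [4], $Q$ includes the interior of the set of feasible and individually rational payoffs. Hence the folk theorem follows. Below we explain the construction. Formal statements and complete proofs are in the **Supplementary material**.

**Three ways to manage an account.** Fix a target payoff $g$. Players keep a joint account $w\in\mathbb R^N$, which records how much each of them is owed in addition to $g$ per round. In each round they add signal-dependent transfers $x(y)$ to the stage game, and they play a Nash equilibrium of the resulting one-shot game. No money changes hands. If that equilibrium has payoff $v$, the account is updated to

$$w'=\frac{w+g-v+x(y)}{\delta}.\tag{1}$$

As long as the account stays bounded, this behavior is an equilibrium of the repeated game. We use three choices of $x$ and $v$.

| Instruction | Effect | Requires |
|---|---|---|
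| Settle | A large account shrinks, whatever the signal. | $g$ in the interior of $Q$ |
| Erase | After $\ell$ rounds, the account depends only on the signals of these rounds. | (A1) |
| Bet on $\hat y$ | If the next signal is $\hat y$, the account becomes zero. | (A2) |

Settling is the classical argument of Refs. [4,5]. Erasing works like a reactive strategy. One player is indifferent between two actions, and her mixing probability moves the other players' payoffs. The transfers do not depend on this probability. By choosing it appropriately, players pay out the old account without leaving a trace in the new one. Related uses of indifference appear in equalizer strategies [19], in belief-free equilibria [20,21], and in Ref. [16]. Both erasing and losing a bet may inflate the account. Each must therefore be followed by sufficiently many rounds of settling.

**Keeping time without a clock.** Players with a clock could alternate between erasing and settling. Without one, they must read the schedule off the signals. If the recent signals have no short period, nearby rounds can be distinguished by the strings that precede them. A local rule then selects well-spaced rounds in which to start an erasure. This is a version of Krieger's marker lemma [22], and we use an elimination procedure from distributed computing to keep the required memory small [23].

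Periodic sequences are the exception. They describe the critical deviations in Ref. [8], and here they are the histories on which markers fail. Along a constant sequence, for example, all rounds look the same. But a periodic sequence is predictable, and players can bet that it continues. If it does, their account is zero and there is nothing to remember. If it does not, markers reappear. Either way, the account is reset within a bounded time, along every sequence of signals. Players can influence the schedule through their actions. They gain nothing by doing so, because Eq. (1) applies under all three instructions.

**Cooperation in the prisoner's dilemma with errors.** Suppose each intended action is replaced by its opposite with probability $e\in(0,1/2)$, and players observe the implemented actions. For this game, the construction can be made symmetric. Both players then use the same memory-$n$ strategy, each from her own perspective.

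For example, consider the donation game with benefit $b$ and cost $c<b$. Two unconditional cooperators earn $(1-e)(b-c)$, which is the largest feasible symmetric payoff. Two defectors earn $e(b-c)$. We show that every payoff strictly between these values is the payoff of a memory-$n$ strategy that is a best response to itself. The error rate is fixed here, and it need not be small.

## Discussion

Bounded memory and noise both seem to work against reciprocity. Noise calls for long records, and bounded memory destroys them. Our results show that patient players can cope with both at once. Compared with Ref. [16], we dispense with calendar time and public randomization, and for signals with full support we also dispense with rank conditions. Compared with Ref. [14], we allow for noise, and we attain payoffs exactly.

Our equilibria rely on indifference. In general, this cannot be avoided. We give a game that satisfies all rank conditions, yet in which permanent defection is the only strict memory-$n$ equilibrium. Strictness matters for robustness to private monitoring [25] and for some learning dynamics [10]. Which noisy games admit a folk theorem in strict memory-$n$ equilibria remains open.

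We also have not determined the optimal memory length, nor whether (A2) can be dropped. The strategies we construct are complex, and we do not claim that evolution finds them. They show what bounded memory permits: a window of recent outcomes can serve as both the record and the clock.

## Materials and Methods

All results are analytical. We take the outer bound $Q$ from Ref. [5] and the unrestricted folk theorem from Ref. [4]. Otherwise, the proofs use only Kakutani's fixed point theorem and, for the polynomial bound, standard facts on semialgebraic functions [26].

---

# Supplementary material

Section 1 introduces the model and a criterion for equilibria. Section 2 states our theorems and the ingredients of the construction. Section 3 contains the proofs.

## 1 Model and basic results

### 1.1 Repeated games with public signals

Each of $N\ge2$ players has a finite action set $A_i$ with at least two elements. An action profile $a$ yields expected payoffs $u(a)\in\mathbb R^N$ and a signal distribution $\rho_a\in\mathbb R^Y$, where $Y$ is finite. Both extend multilinearly to profiles $\alpha$ of independent mixed actions. Players observe their own actions and the signals. All norms are Euclidean, and $U:=\max_a|u(a)|$.

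For $\delta<1$, the payoff of the repeated game is $(1-\delta)\sum_{t\ge1}\delta^{t-1}\mathbb E\,u(a_t)$. For $\delta=1$, it is the limit of the expected average payoff, and deviations are evaluated by the limit superior.

A profile $\alpha$ has *individual full rank* if, for each player $i$, the vectors $\rho_{(b_i,\alpha_{-i})}$ with $b_i\in A_i$ are linearly independent. It has *pairwise full rank* for $i\ne j$ if these vectors for $i$ and for $j$ together span a space of dimension $|A_i|+|A_j|-1$. Our assumptions read as follows.

**(A1)** $\rho_{(b_i,a_{-i})}\ne\rho_a$ for all pure profiles $a$, players $i$, and actions $b_i\ne a_i$.

**(A2)** Every pure profile $a$ with $\rho_a(y)=1$ for some $y$ has pairwise full rank for all pairs.

In particular, (A1) implies $|Y|\ge2$.

### 1.2 Memory-$n$ strategies

An *$n$-history* is a string $\mathbf h\in Y^n$. We write $\mathbf hy$ for the $n$-history obtained by appending $y$ and dropping the oldest signal. A *memory-$n$ strategy* $m_i$ assigns a mixed action to each $n$-history. During the first $n$ rounds, the missing signals are replaced by a fixed signal $y^\circ$. Thus the same rule applies in every round.

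A profile of strategies that depend only on the signals is an *equilibrium* if, after every finite sequence of signals, each strategy is a best response to the others. Deviations may depend on everything a player has observed.

### 1.3 Equilibrium payoffs with unrestricted memory

For *transfers* $x:Y\to\mathbb R^N$, let $\Gamma(x)$ be the one-shot game with payoffs $u(a)+\sum_y\rho_a(y)x(y)$. Let $\mathcal E(x)$ be its set of Nash equilibrium payoffs. Adding a constant vector to $x$ leaves the equilibria unchanged and adds that vector to their payoffs. For unit vectors $\lambda$, define

$$q(\lambda):=\sup\{\lambda\cdot v \mid v\in\mathcal E(x)\text{ for some }x\text{ with }\lambda\cdot x(y)\le0\text{ for all }y\},$$

$$Q:=\{v\in\mathbb R^N\mid \lambda\cdot v\le q(\lambda)\text{ for all unit vectors }\lambda\}.$$

Since $q(\lambda)\le\max_a\lambda\cdot u(a)$, the set $Q$ is a compact convex subset of the feasible payoffs. Let $V^*$ be the set of feasible payoffs that give each player at least her mixed minmax payoff. We use two published results.

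- **Ref. [5], Theorem 3.1.** For every $\delta<1$, all equilibrium payoffs lie in $Q$. If $Q$ has nonempty interior, the set of equilibrium payoffs converges to $Q$ as $\delta\to1$.
- **Ref. [4], Theorem 6.2.** Suppose every pure profile has individual full rank, and for each pair of players some profile has pairwise full rank. Then every interior point of $V^*$ is an equilibrium payoff for all $\delta<1$ sufficiently close to one.

### 1.4 Accounts

Fix a target $g\in\mathbb R^N$ and a discount factor $\delta\in(0,1]$. A *move* consists of a mixed profile $\alpha$ and a map $w':Y\to\mathbb R^N$. It *delivers* the account $w\in\mathbb R^N$ if $\alpha$ is a Nash equilibrium of $\Gamma(\delta w')$ with payoff $g+w$.

Moves are easy to produce. Let $\alpha$ be any Nash equilibrium of any game $\Gamma(x)$, with payoff $v$. Then $\alpha$ delivers $w$ when it is combined with

$$w'(y)=\frac{w+g-v+x(y)}{\delta}.\tag{S1}$$

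Indeed, $\delta w'$ differs from $x$ by the constant $w+g-v$.

The following lemma is the usual recursive criterion [3], restricted to $n$-histories. As in Refs. [8,17,18], it reduces all deviations to finitely many conditions on the part of the history that the co-players use.

**Lemma 1** (Equilibria from accounts)
*Let $m$ be a profile of memory-$n$ strategies, and let $W:Y^n\to\mathbb R^N$. Suppose that for each $\mathbf h$, the profile $m(\mathbf h)$ and the map $y\mapsto W(\mathbf hy)$ deliver $W(\mathbf h)$. Then $m$ is an equilibrium, and its continuation payoff at $\mathbf h$ is $g+(1-\delta)W(\mathbf h)$.*

## 2 Constructing equilibria among the memory-$n$ strategies

### 2.1 The folk theorem

Let $Q_\varepsilon$ be the set of all $g$ such that the closed ball of radius $\varepsilon$ around $g$ lies in $Q$.

**Theorem 1** (Memory-$n$ strategies attain the interior of $Q$)
*Assume (A1) and (A2). There are constants $\gamma,\kappa>0$, depending only on $u$ and $\rho$, with the following property. For each $\varepsilon\in(0,1]$ there are $n\le\gamma\varepsilon^{-\kappa}$ and $\bar\delta<1$ such that, for all $\delta\in[\bar\delta,1]$, every $g\in Q_\varepsilon$ is the payoff of an equilibrium in memory-$n$ strategies.*

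Individual full rank implies (A1). Moreover, under the conditions of Ref. [4], the two results in Section 1.3 show that the interior of $V^*$ lies in $Q$. Theorem 1 therefore has the following consequence.

**Corollary 1** (A folk theorem for memory-$n$ strategies)
*Assume (A2). Suppose every pure profile has individual full rank, and for each pair of players some profile has pairwise full rank. Then for every interior point $g$ of $V^*$ there is an $n$ such that $g$ is the payoff of a memory-$n$ equilibrium for all $\delta$ sufficiently close to one.*

Assumption (A1) cannot simply be omitted from Theorem 1. Consider the battle of the sexes with a fair coin as the signal. Then $Q$ is the triangle spanned by the three stage-game equilibrium payoffs. But for given $n$ and $\delta$, there are only finitely many memory-$n$ equilibria.

### 2.2 Settling, erasing, and betting

**Lemma 2** (Settling)
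*For each $\varepsilon\in(0,1]$ there is a number $K\ge1$, bounded by a polynomial in $1/\varepsilon$, with the following property. For all $g\in Q_\varepsilon$ and $w\in\mathbb R^N$, there are transfers $x$ and a payoff $v\in\mathcal E(x)$ with*

$$|w+g-v+x(y)|\le\max\{|w|-\varepsilon/4,\;K-1\}\quad\text{for all }y.$$

**Lemma 3** (Erasing)
*Assume (A1). There is a constant $\gamma_1\ge1$ such that for each $K\ge1$ there are an integer $\ell\le\gamma_1K$ and transfers $x_0,\dots,x_{\ell-1}$ with the following property. Let $\delta^\ell\ge1/2$, $|g|\le U$, and $|w_0|\le K$. Then there are Nash equilibria of $\Gamma(x_0),\dots,\Gamma(x_{\ell-1})$, depending on $w_0$, such that the accounts $w_1,\dots,w_\ell$ generated by (S1) satisfy:*

1. *$|w_r|\le\gamma_1K$ for all $r$ and all signals.*
2. *$w_\ell$ is a function of the $\ell$ signals, and this function does not depend on $w_0$.*

**Lemma 4** (Betting)
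*Assume (A2). There is a constant $\gamma_2$ such that for each $\hat y\in Y$ and $v\in\mathbb R^N$ there are transfers $x$ with $v\in\mathcal E(x)$, $x(\hat y)=0$, and $|x(y)|\le\gamma_2(1+|v|)$ for all $y$.*

To *bet on $\hat y$* with account $w$ means to apply Lemma 4 with $v=g+w$. Then (S1) gives $w'=x/\delta$. The bet is *won* if the next signal is $\hat y$, in which case the new account is zero.

### 2.3 A schedule without a clock

We consider sequences $(y_t)_{t\in\mathbb Z}$ of signals. The instruction at time $t$ is given after $y_t$ is observed, and it governs the round that produces $y_{t+1}$. For later use, we fix a map $\iota:Y\to Y$ with $\iota\circ\iota=\mathrm{id}$. For Theorem 1, $\iota$ is the identity.

**Lemma 5** (The schedule)
*Let $|Y|\ge2$, let $\ell,M\ge1$ be integers, and set $L:=\ell+M$ and $\Delta:=|Y|L(L+1)$. One can assign to each time of each sequence one of the instructions* settle, bet$(\hat y)$, *or* erase$(r)$ *with $0\le r<\ell$, such that the following holds.*

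1. *The instruction at time $t$ is a fixed function of $(y_{t-3\Delta},\dots,y_t)$.*
2. *Erase instructions occur in consecutive blocks* erase$(0),\dots,$ erase$(\ell-1)$. *A bet is followed by another bet if and only if it is won.*
3. *Call such a block, or a maximal run of bets, an active phase. Any two active phases are separated by at least $M$ settle instructions.*
4. *Call $\tau$ a reset if the instruction at $\tau-1$ is* erase$(\ell-1)$ *or a bet that is won. Every interval $[t-4\Delta,t]$ contains a reset.*
5. *If $y_s=y^\circ$ for all $s\le t$, the instruction at $t$ is* bet$(y^\circ)$.
6. *Applying $\iota$ to all signals turns* bet$(\hat y)$ *into* bet$(\iota\hat y)$ *and leaves all other instructions unchanged.*

### 2.4 The prisoner's dilemma with errors

Consider a prisoner's dilemma with the usual payoffs $T>R>P>S$. Each intended action, $C$ or $D$, is reversed independently with probability $e\in(0,1/2)$. The signal is the pair of implemented actions, and $\iota$ swaps its two entries. We write $R_e,S_e,T_e,P_e$ for the expected payoffs of the four pairs of intended actions. A profile is *symmetric* if $m_2(\mathbf h)=m_1(\iota\mathbf h)$ for all $\mathbf h$. That is, both players use the same strategy from their own perspective. Unlike in Ref. [15], they may act differently after an asymmetric history.

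**Theorem 2** (Symmetric equilibria at a fixed error rate)
*For each $g_0\in(P_e,R_e)$ there are $n$ and $\bar\delta<1$ such that, for all $\delta\in[\bar\delta,1]$, some symmetric memory-$n$ equilibrium gives both players the payoff $g_0$.*

Finally, we show that indifference is needed in general. An equilibrium is *strict* if, after every history, each player has a unique optimal action given the continuation payoffs. The argument is in the spirit of Ref. [24].

**Proposition 1** (Strict equilibria can be trivial)
*Let $\delta<1$. Suppose that both $u(a)$ and $\rho_a$ are sums of terms that each depend on one player's action. Then every strict memory-$n$ equilibrium prescribes the same stage-game equilibrium after all histories.*

For an example, take the donation game with errors, and let the signal reveal the name and the implemented action of one randomly chosen player. Every pure profile has individual and pairwise full rank, so Corollary 1 applies. Yet by Proposition 1, the only strict memory-$n$ equilibrium is to always defect.

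## 3 Appendix: Proofs

### 3.1 Proof of Lemma 1: Equilibria from accounts

*Proof.* Start at any $n$-history $\mathbf h_0$, and let player $i$ use an arbitrary strategy. Conditional on all events up to time $t$, her co-players use $m_{-i}(\mathbf h_t)$. By the definition of delivery,

$$\mathbb E\big[u_i(a_{t+1})+\delta W_i(\mathbf h_{t+1})\big]\le g_i+\mathbb E\,W_i(\mathbf h_t),$$

with equality if she follows $m_i$. For $\delta<1$, multiply by $(1-\delta)\delta^t$ and sum over $t\ge0$. Since $W$ is bounded, the sum telescopes. Her payoff is at most $g_i+(1-\delta)W_i(\mathbf h_0)$, with equality under $m_i$. For $\delta=1$, average over the first $\tau$ rounds and let $\tau\to\infty$. ∎

### 3.2 Proof of Lemma 2: Settling

*Proof.* Let $\bar q(\lambda):=\max_{v\in Q}\lambda\cdot v$. This function is continuous, and $\bar q\le q$. We first claim that there is a finite $H_0$ such that for each unit vector $\lambda$ there are $x$ and $v\in\mathcal E(x)$ with

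$$\lambda\cdot v\ge\bar q(\lambda)-\varepsilon/2,\qquad \lambda\cdot x(y)\le0,\qquad |x(y)|\le H_0\quad\text{for all }y.\tag{S2}$$

Given $\lambda_0$, choose $x$ and $v\in\mathcal E(x)$ with $\lambda_0\cdot x(y)\le0$ for all $y$ and $\lambda_0\cdot v\ge\bar q(\lambda_0)-\varepsilon/4$. For another unit vector $\lambda$, put $\mu:=\max\{0,\max_y\lambda\cdot x(y)\}$. Then $\mu\to0$ as $\lambda\to\lambda_0$. Hence the pair $(x-\mu\lambda,\,v-\mu\lambda)$ satisfies the first two conditions, with bounded transfers, on a neighborhood of $\lambda_0$. The claim follows by compactness of the sphere.

The set of admissible pairs $(\varepsilon,H_0)$ is defined by a first-order formula in polynomial inequalities. By the Tarski–Seidenberg theorem, the infimum of the admissible $H_0$ is a semialgebraic function of $\varepsilon$. It is finite and nonincreasing on $(0,1]$. A semialgebraic function of one variable grows at most polynomially at infinity (Ref. [26], Proposition 2.6.1). Thus we can take $H_0\ge1$ to be bounded by a polynomial in $1/\varepsilon$. Set

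$$H:=2H_0+2U,\qquad K:=2H^2/\varepsilon+H+1.$$

Now let $g\in Q_\varepsilon$, so that $\bar q(\lambda)\ge\lambda\cdot g+\varepsilon$ for all unit $\lambda$. Write $w=|w|\lambda$ with $|\lambda|=1$, and choose $x$ and $v$ as in (S2). The increments $d(y):=g-v+x(y)$ satisfy

$$\lambda\cdot d(y)\le-\varepsilon/2,\qquad|d(y)|\le H.\tag{S3}$$

If $|w|\ge2H^2/\varepsilon$, then

$$|w+d(y)|^2\le|w|^2-\varepsilon|w|+H^2\le|w|^2-\varepsilon|w|/2\le(|w|-\varepsilon/4)^2.$$

Otherwise, $|w+d(y)|\le2H^2/\varepsilon+H=K-1$. ∎

### 3.3 Proof of Lemma 3: Erasing

We first construct one-shot games that have a segment of equilibrium payoffs.

**Auxiliary result 1:** There are transfers $x^1,\dots,x^N$, vectors $v^1,\dots,v^N$, and a basis $d^1,\dots,d^N$ of $\mathbb R^N$ such that $v^k+\sigma d^k\in\mathcal E(x^k)$ for all $k$ and all $\sigma\in[-1,1]$.

*Proof of Auxiliary result 1.* Let $a$ be a pure profile that maximizes $|\rho_a|$. If $a'$ differs from $a$ in one action, then $\rho_{a'}\ne\rho_a$ by (A1), and $|\rho_{a'}|\le|\rho_a|$. Hence $\rho_a\cdot\rho_{a'}<|\rho_a|^2$. Give every player the transfer $x_i=\theta\rho_a$. For large $\theta$, the profile $a$ is a strict Nash equilibrium of $\Gamma(x)$.

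Fix a player $j\in\{1,2\}$ and an action $b_j'\ne a_j$. Add $\theta_j(\rho_{(b_j',a_{-j})}-\rho_a)$ to $x_j$, and increase $\theta_j$ from zero. By (A1), her gain from deviating to $b_j'$ grows without bound. So there is a first value of $\theta_j$ at which some action $b_j\ne a_j$ is as good as $a_j$. We fix this value. Both $a_j$ and $b_j$ are now best responses to $a_{-j}$.

Let $f:=\rho_{(b_j,a_{-j})}-\rho_a$, which is nonzero by (A1). For each $i\ne j$, add $\theta_if$ to $x_i$. Consider the profile in which $j$ plays $b_j$ with probability $\mu$ and $a_j$ otherwise, while the others play $a_{-j}$. The other players' incentives were strict. Hence there is $\mu_0>0$ such that this profile is a Nash equilibrium whenever $0\le\mu\le\mu_0$ and $|\theta_i|\le\mu_0$ for all $i\neq j$.

Its payoff vector is affine in $\mu$. The slope has $j$-th entry zero. For $i\ne j$, its $i$-th entry is a constant plus $\theta_i|f|^2$. As the $\theta_i$ vary, the slopes thus cover a relatively open subset of the hyperplane $\{d\mid d_j=0\}$. The hyperplanes for $j=1$ and $j=2$ together span $\mathbb R^N$. So we can pick $N$ of these games with linearly independent slopes. Substituting $\mu=\mu_0(1+\sigma)/2$ gives the result. ∎

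*Proof of Lemma 3.* Write $w_0=\sum_k\omega_kd^k$. There is a constant $\gamma_0>0$ with $|\omega_k|\le\gamma_0|w_0|$ for all $w_0$ and $k$. Set $\nu:=\lceil2\gamma_0K\rceil$ and $\ell:=N\nu$. Let $k(r)$ run cyclically through $1,\dots,N$ for $r=0,\dots,\ell-1$, and put $x_r:=x^{k(r)}$. In round $r$, use an equilibrium of $\Gamma(x_r)$ with payoff

$$v^{k(r)}+\sigma_rd^{k(r)},\qquad\text{where}\quad\sigma_r:=\frac{\omega_{k(r)}}{\nu\,\delta^r}.$$

This is possible because $\delta^r\ge1/2$ implies $|\sigma_r|\le1$. Let $y_1,\dots,y_\ell$ be the signals. Iterating (S1) gives, for $0\le s\le\ell$,

$$\delta^sw_s=\Big(w_0-\sum_{r<s}\delta^r\sigma_rd^{k(r)}\Big)+\sum_{r<s}\delta^r\big(g-v^{k(r)}+x_r(y_{r+1})\big).\tag{S4}$$

For $s=\ell$, the first bracket vanishes, since each $k$ occurs $\nu$ times. The remaining sum does not involve $w_0$. Finally, all summands in (S4) are bounded by a constant of the game, and $\ell\le N(2\gamma_0+1)K$. Hence $|w_s|\le\gamma_1K$ and $\ell\le\gamma_1K$ for a suitable constant $\gamma_1$. ∎

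### 3.4 Proof of Lemma 4: Betting

*Proof.* Since $Y$ is finite, it suffices to find a constant for each $\hat y$.

*Case 1: No pure profile produces $\hat y$ with certainty.* Then $\phi(\alpha):=1-\rho_\alpha(\hat y)$ is bounded below by some $\phi_0>0$. Define

$$\theta_i(\alpha_{-i}):=\min_{b_i\in A_i}\frac{v_i-u_i(b_i,\alpha_{-i})}{\phi(b_i,\alpha_{-i})}.$$

The ratios are continuous in $\alpha_{-i}$. Consider the correspondence that maps $\alpha$ to the profiles in which each player mixes over her minimizers. It has nonempty convex values and a closed graph. By Kakutani's theorem, it has a fixed point $\alpha$.

Set $x_i(\hat y):=0$ and $x_i(y):=\theta_i(\alpha_{-i})$ for $y\ne\hat y$. In $\Gamma(x)$, action $b_i$ earns

$$u_i(b_i,\alpha_{-i})+\theta_i(\alpha_{-i})\,\phi(b_i,\alpha_{-i})\le v_i,$$

with equality on the support of $\alpha_i$. Thus $\alpha$ is a Nash equilibrium with payoff $v$. Moreover, $|x_i(y)|\le(|v|+U)/\phi_0$.

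*Case 2: Some pure profile $a$ produces $\hat y$ with certainty.* Then $\rho_a$ is the unit vector of $\hat y$. Let $G_i(\alpha)$ be the Gram determinant of the $|A_i|+1$ vectors

$$\rho_a\quad\text{and}\quad\rho_{(b_i,\alpha_{-i})},\;\; b_i\in A_i.\tag{S5}$$

We show that the polynomial $G_i$ is nonzero at some mixed profile. Take $j\ne i$ and $b_j\ne a_j$. Let $j$ play $b_j$ with probability $\mu>0$ and $a_j$ otherwise, and let the remaining co-players follow $a$. The vector for $b_i=a_i$ is $(1-\mu)\rho_a+\mu\rho_{(b_j,a_{-j})}$. Replacing it by $\rho_{(b_j,a_{-j})}$ does not change the span of (S5). As $\mu\to0$, the modified list converges to

$$\rho_a,\qquad\rho_{(b_j,a_{-j})},\qquad\rho_{(b_i,a_{-i})}\;\text{ for }b_i\ne a_i.$$

These vectors are linearly independent by (A2). Hence $G_i\neq0$ for small $\mu>0$.

The mixed profiles form a convex set, so a product of polynomials that do not vanish identically on this set does not vanish identically either. Fix $\alpha$ with $G_i(\alpha)\ne0$ for all $i$. Then for each $i$ the linear system

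$$x_i(\hat y)=0,\qquad u_i(b_i,\alpha_{-i})+\rho_{(b_i,\alpha_{-i})}\cdot x_i=v_i\quad\text{for all }b_i\in A_i$$

has a solution that is affine in $v_i$. All players are indifferent between all their actions. Thus $\alpha$ is a Nash equilibrium of $\Gamma(x)$ with payoff $v$, and the bound on $x$ follows. ∎

### 3.5 Proof of Lemma 5: The schedule

Let $z_t:=(y_{t-L},\dots,y_t)$, and let $\iota$ act on strings letter by letter. We call a time $t$ *repetitive* if $z_t=\pi z_{t-p}$ for some $p\in\{1,\dots,L\}$ and $\pi\in\{\mathrm{id},\iota\}$. Otherwise we call it *fresh*. Which case applies depends only on $y_{t-2L},\dots,y_t$.

**Auxiliary result 2:** If $t$ is repetitive, there is exactly one value $\hat y_t$ of $y_{t+1}$ that makes $t+1$ repetitive.

*Proof of Auxiliary result 2.* Let $z_t=\pi z_{t-p}$, and put $\hat y_t:=\pi y_{t+1-p}$. If $y_{t+1}=\hat y_t$, then $z_{t+1}=\pi z_{t+1-p}$, so $t+1$ is repetitive. Conversely, suppose $z_{t+1}=\pi'z_{t+1-p'}$ with $1\le p'\le L$. The positions $t+1-p$ and $t+1-p'$ belong to both $z_t$ and $z_{t+1}$. Since $\pi$ and $\pi'$ commute,

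$$y_{t+1}=\pi'y_{t+1-p'}=\pi'\pi\,y_{t+1-p'-p}=\pi\,y_{t+1-p}=\hat y_t.\qquad∎$$

**Auxiliary result 3:** One can select some of the fresh times, called *markers*, such that:

(a) distinct markers are more than $L$ apart;

(b) every fresh time is within distance $\Delta$ of a marker;

(c) whether $s$ is a marker is a fixed function of $y_{s-\Delta-2L},\dots,y_{s+\Delta}$, and this function is invariant under $\iota$.

*Proof of Auxiliary result 3.* Order $Y$, and let the *label* of $t$ be the lexicographically smaller of $z_t$ and $\iota z_t$. Two fresh times at distance at most $L$ have different labels, for otherwise the later one would be repetitive.

We start with all fresh times and eliminate some of them in $|Y|(L+1)$ stages. There is one stage for each pair $(k,y)$ of a position in the label and a letter, taken in a fixed order. In stage $(k,y)$, call a remaining time *protected* if its label has letter $y$ in position $k$. We remove all unprotected times that are within distance $L$ of a protected time. The markers are the times that survive all stages.

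For (a), suppose two markers were within distance $L$. Their labels differ in some position $k$. In the stage given by $k$ and the first marker's letter in that position, the second marker would have been removed.

For (b), note that each removed time is within distance $L$ of a time that survives the same stage. Following these steps, we reach a marker within distance $|Y|(L+1)L=\Delta$.

For (c), induction shows that the status of $s$ after $J$ stages depends only on the signals from time $s-JL-2L$ to time $s+JL$. Freshness and labels are invariant under $\iota$. ∎

*Proof of Lemma 5.* We define the instruction at time $t$ to be

- erase$(r)$, if $t-\Delta-r$ is a marker and $0\le r<\ell$;
- bet$(\hat y_t)$, if all times in $[t-\Delta-L,\,t]$ are repetitive;
- settle, otherwise.

By (a), at most one $r$ qualifies. The first two cases exclude each other, because markers are fresh and $\ell\le L$. Note also that $\Delta\ge4L$.

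*Properties 1, 2, 5 and 6.* By (c), the instruction at $t$ depends only on the signals from time $t-2\Delta-3L$ to time $t$. This gives property 1. Each marker $s$ produces an erase block that starts at $s+\Delta$. A bet at $t$ is followed by a bet exactly if $t+1$ is repetitive. By Auxiliary result 2, this happens exactly if the bet is won. Thus property 2 holds. Properties 5 and 6 follow directly from the definitions.

*Property 3.* Suppose one active phase ends at $t$ and the next one starts at $t'$. We show $t'-t>M$.

First let the earlier phase be the erase block of marker $s$, so that $t=s+\Delta+\ell-1$. If the next phase is an erase block, then $t'>s+\Delta+L$ by (a). If it is a run of bets, then the fresh time $s$ lies before $t'-\Delta-L$, which gives the same inequality. In both cases, $t'-t>L-\ell=M$.

Now let the earlier phase be a run of bets. Then all times in $[t-\Delta-L,t]$ are repetitive, and $t+1$ is fresh. If the next phase is a run of bets, then $t'-\Delta-L>t+1$. If it is an erase block, its marker $t'-\Delta$ is fresh and larger than $t-\Delta$. Hence $t'-\Delta\ge t+1$. In both cases, $t'-t>\Delta\ge M$.

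*Property 4.* Put $t_1:=t-2\Delta-\ell$ and $I:=[t_1-\Delta-L-1,\,t_1]$. If all times in $I$ are repetitive, the instructions at $t_1-1$ and $t_1$ are bets. Then $t_1$ is a reset. Otherwise, by (b), some marker $s$ is within distance $\Delta$ of $I$. Then $s+\Delta+\ell$ is a reset, and it lies in $[t-3\Delta-L-1,\,t]$. In both cases the reset lies in $[t-4\Delta,t]$. ∎

### 3.6 Proof of Theorem 1: Memory-$n$ strategies attain the interior of $Q$

*Proof.* **Constants.** Given $\varepsilon$, take $K$ from Lemma 2 and $\ell$ from Lemma 3. Define

$$B:=\max\{\gamma_1K,\;2\gamma_2(1+U+K)\},\qquad M:=\lceil8B/\varepsilon\rceil.$$

In particular, $B\ge K$. Choose $\bar\delta<1$ such that $\bar\delta^{\,\ell}\ge1/2$ and $(1/\bar\delta-1)B\le\varepsilon/8$. Take $L$, $\Delta$ and the schedule from Lemma 5, and set

$$n:=7\Delta+2.$$

Then $n=O(L^2)=O(K^2/\varepsilon^2)$, which is bounded by a polynomial in $1/\varepsilon$. None of these numbers depends on $g$ or $\delta$.

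**The strategies.** Fix $g\in Q_\varepsilon$ and $\delta\in[\bar\delta,1]$, and note that $|g|\le U$. Wherever Lemmas 2–4 allow several choices of transfers or equilibria, fix one choice for each input.

Consider any sequence with $y_t=y^\circ$ for all $t\le0$. Set $w_t:=0$ for $t\le0$. At each time $t$, the players follow the current instruction:

- To settle, they apply Lemma 2 to $w_t$.
- To bet, they apply Lemma 4 with $v=g+w_t$.
- For erase$(r)$, they play round $r$ of Lemma 3, applied to the account $w_{t-r}$.

This gives a mixed profile $\alpha_t$, and $w_{t+1}$ is then given by (S1). By property 5, the instructions at times $t<0$ are bets that are won. Hence the recursion holds for all $t\in\mathbb Z$. Each move delivers the current account.

**The accounts are bounded.** We show by induction that $|w_t|\le B$ for all $t$, and that $|w_t|\le K$ whenever an erase block starts or a bet is placed. In particular, Lemma 3 is always applicable.

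Both claims hold for $t\le0$. An erase block that starts with an account of norm at most $K$ keeps the norm below or at $\gamma_1K\le B$. A bet with $|w_t|\le K$ leads to $|w_{t+1}|\le2\gamma_2(1+U+K)\le B$. If it is followed by another bet, it was won, and $w_{t+1}=0$. A settling round with $|w_t|\le B$ leads to

$$|w_{t+1}|\le\frac1\delta\max\{|w_t|-\varepsilon/4,\;K-1\}\le\max\{|w_t|-\varepsilon/8,\;K\}\le B.$$

Thus $M$ consecutive settling rounds bring the norm down to at most $K$. By property 3, every active phase that starts after time zero is preceded by $M$ such rounds. This completes the induction.

**The strategies have memory $n$.** We show that $w_t$ and $\alpha_t$ can be computed from the last $n$ signals, by a rule that does not depend on $t$.

By property 1, these signals determine all instructions from time $t-4\Delta-1$ to time $t$. By property 4, they therefore identify a reset $\tau\in[t-4\Delta,t]$, and we take the latest one. If $\tau$ follows a won bet, then $w_\tau=0$. If it follows an erase block, then by Lemma 3, $w_\tau$ is a fixed function of $y_{\tau-\ell+1},\dots,y_\tau$. These signals are also among the last $n$.

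No erase block contains both $\tau-1$ and $\tau$. So all accounts and moves from time $\tau$ to time $t$ follow from $w_\tau$, the instructions, and the signals in between.

**The strategies form an equilibrium.** Every $\mathbf h\in Y^n$ occurs as the last $n$ signals of some sequence of the above form. By the previous step, we can define $W(\mathbf h):=w_t$ and $m(\mathbf h):=\alpha_t$, independently of the sequence and of $t$. If the sequence continues with $y$, the next account is $W(\mathbf hy)$. Hence $m$ and $W$ satisfy the hypothesis of Lemma 1, and $m$ is an equilibrium. The game starts at the $n$-history $(y^\circ,\dots,y^\circ)$, where $W=0$. The payoff is therefore exactly $g$. ∎

### 3.7 Proof of Theorem 2: Symmetric equilibria at a fixed error rate

*Proof.* The $4\times4$ matrix $(\rho_a(y))$ is the Kronecker square of $\begin{pmatrix}1-e&e\\e&1-e\end{pmatrix}$. It is positive and invertible. So (A1), (A2) and the rank conditions of Ref. [4] hold.

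Because $e<1/2$, we have $T_e>R_e$ and $P_e>S_e$, and also $R_e-P_e=(1-2e)(R-P)>0$. Hence the minmax payoff is $P_e$, and $g:=(g_0,g_0)$ is an interior point of $V^*$. By Section 1.3, we can choose $\varepsilon\le\min\{1,\,R_e-g_0,\,g_0-P_e\}$ with $g\in Q_\varepsilon$.

To *mirror* a vector or a mixed profile means to swap its two entries. The mirror image of transfers $x$ is $y\mapsto(x_2(\iota y),x_1(\iota y))$, and the mirror image of a signal is $\iota y$. Mirroring maps Nash equilibria of $\Gamma(x)$ to Nash equilibria of the mirrored game. We repeat the proof of Theorem 1 with $y^\circ=(C,C)$, and we make all choices such that they commute with mirroring.

*Settling.* If $w_1\ne w_2$, we make a choice for one of the accounts $(w_1,w_2)$ and $(w_2,w_1)$, and we mirror it for the other. If $w_1=w_2\ge0$, we use the profile $(C,C)$ with

$$x_1(y)=-x_2(y)=\frac{T_e-R_e}{1-2e}\,\big(\mathbf 1_{\{y_1=C\}}-\mathbf 1_{\{y_2=C\}}\big),$$

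where $y_i$ is the implemented action of player $i$. This profile is a Nash equilibrium with payoff $(R_e,R_e)$. If $w_1=w_2<0$, we use $(D,D)$ with $x=0$. Both choices are their own mirror images. After enlarging $H$ if necessary, they satisfy (S3) for $\lambda=(1,1)/\sqrt2$ and $\lambda=-(1,1)/\sqrt2$, respectively. So the conclusion of Lemma 2 holds.

*Erasing.* By invertibility, there are unique transfers $x$ such that in $\Gamma(x)$ each player earns $1$ if her co-player intends $C$, and $-1$ otherwise. By uniqueness, $x$ is its own mirror image. Every mixed profile is a Nash equilibrium of $\Gamma(x)$, and each point of $[-1,1]^2$ is the payoff of exactly one profile. Let $\ell:=\lceil2K\rceil$. In round $r$, use $x$ and the profile with payoff $w_0/(\ell\delta^r)$. As in (S4), we obtain

$$\delta^sw_s=(1-s/\ell)\,w_0+\sum_{r<s}\delta^r\big(g+x(y_{r+1})\big).$$

Hence the conclusions of Lemma 3 hold, and the choices commute with mirroring.

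*Betting.* If the pair $(w,\hat y)$ differs from its mirror image, we choose for one of the two pairs and mirror the choice for the other. Otherwise, we apply Kakutani's theorem in Case 1 of Lemma 4 to the symmetric mixed profiles. Against a symmetric profile, both players face the same minimization problem. The resulting profile and transfers are thus their own mirror images.

By property 6 of Lemma 5 and induction on $t$, mirroring all signals now mirrors all accounts and all mixed profiles. Therefore $m_2(\mathbf h)=m_1(\iota\mathbf h)$ for all $\mathbf h$. ∎

### 3.8 Proof of Proposition 1: Strict equilibria can be trivial

*Proof.* Let $m$ be a strict equilibrium that depends on the last $n\ge1$ signals, and let $V(\mathbf h)$ be its continuation payoff. At $\mathbf h$, the players face the one-shot game with payoffs

$$(1-\delta)\,u(a)+\delta\sum_y\rho_a(y)\,V(\mathbf hy).$$

This game does not depend on the oldest signal in $\mathbf h$. Its payoffs are additive, so a player's optimal actions do not depend on what the others do. By strictness, her optimal action is unique. Hence $m(\mathbf h)$ does not depend on the oldest signal, and $m$ has memory $n-1$.

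By induction, $m$ is constant. Then $V$ is constant as well, and the prescribed profile is a Nash equilibrium of the stage game. ∎
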